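# A quantum Q4 equation and its consistency on hexagons and permutahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Operator versions of the lattice equations $Q4$, $Q3_{(1)}$ and $Q2$ are constructed. Each is an ordered form of the classical three-leg equation, with the argument of the central variable displaced by half of Planck's constant. Such an equation is overdetermined, and it is solved by ratios of difference operators. The resulting evolution preserves the commutation relations along every monotone path, and it is consistent in any number of dimensions. The proof reduces consistency on a permutahedron to an overdetermined system for two unknown operators on a hexagon. When Planck's constant vanishes, the classical equations and their symplectic form are recovered.

## 1 Introduction

Consistency on a cube is a standard criterion of integrability for equations on the square lattice. Adler, Bobenko and Suris (ABS) used it to classify scalar quad equations [2, 3]. Their list is headed by Adler's elliptic equation $Q4$ [1, 4] and its degenerations $Q3_{(1)}$ and $Q2$. These equations preserve a symplectic form on the initial data, which raises the problem of quantizing them.

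To quantize a quad equation in the sense of Faddeev and Volkov [9], the fields on an initial path are replaced by operators with prescribed commutation relations. The equation must then produce new fields that obey the same relations. This was achieved for Hirota's equation in [9], and for the cross-ratio equation $Q1_{(0)}$ by Volkov [14]. Bobenko and Suris [7] proved that the quantum Hirota equation is consistent on a cube. In [3, Section 8], ABS review the known quantum and non-commutative equations of type Q, and leave open the cases $Q2$, $Q3_{(1)}$ and $Q4$.

Several quantum structures related to $Q4$ are known. Bazhanov and Sergeev [5] found a solution of the star-triangle relation whose quasi-classical limit is the action of $Q4$. Its spins occupy one of the two sublattices. Derkachov and Spiridonov [8] realised the same relation as a Coxeter relation between multiplication operators and integral operators. Rains [12] described non-commutative ruled surfaces by elliptic difference operators of the kind introduced by Sklyanin [13], and constructed a Fourier transformation between them. Operator evolution equations were derived from $U_q(sl_2)$ in [6]. To my knowledge, none of this work gives operators for the field of $Q4$ on all vertices, or a closed quad equation for them.

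This paper supplies both, and so settles the quantum form of the question of ABS. The consistency argument resembles that for the hex systems of Kels [11], which concern commuting variables. There, equations are assembled from functions on edges, called legs, which must match on edges shared by two faces. On a hexagon this gives an overdetermined system for two neighbouring vertices in terms of the other four. Consistency is then studied on polytopes with quadrilateral and hexagonal faces, including permutahedra. The three-leg form is well suited to operators. It never expands the legs into a polynomial, so their order can be followed throughout.

Section 2 defines the quantum equation and solves it on one face. Section 3 shows that it preserves the commutation relations. Section 4 proves consistency on hexagons and permutahedra, and the main result is Theorem 5. The treatment is algebraic, and Planck's constant is generic. The commutation relations are essential, and freely non-commuting variables are not considered.

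## 2 Classical and quantum quad equations

### 2.1 Three-leg equations

Let $\sigma$, $\wp$ and the period group $\Lambda$ be taken from one row of Table 1.

| | $\sigma(u)$ | $\wp(u)$ | $\Lambda$ | Equation |
|---|---|---|---|---|
| Elliptic | Weierstrass $\sigma$ | Weierstrass $\wp$ | a lattice | $Q4$ |
| Trigonometric | $\sin u$ | $\sin^{-2}u$ | $\pi\mathbb Z$ | $Q3_{(1)}$ |
| Rational | $u$ | $u^{-2}$ | $0$ | $Q2$ |

*Table 1: The three cases, which are treated together.*

In every case $\sigma$ is odd, and

$$
\sigma(u\pm v):=\sigma(u+v)\sigma(u-v)=\sigma(u)^2\sigma(v)^2\bigl(\wp(v)-\wp(u)\bigr). \tag{2.1}
$$

The elements of $\mathbb C(\wp,\wp')$ will be called elliptic functions in all three cases. The field of all meromorphic functions on $\mathbb C$ is denoted by $\mathcal M$. Define

$$
[u;y]=\sigma(u)^2\bigl(y-\wp(u)\bigr), \tag{2.2}
$$

where the factor $\sigma(u)^2$ always stands to the left of $y$.

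Consider a quadrilateral with vertices $x,y,c,z$ in cyclic order. The edges $xy$ and $zc$ carry the parameter $a$, and the other two edges carry $b$. For $c=\wp(C)$, the three-leg equation centred at $c$ is

$$
\frac{[C+a;z]}{[C-a;z]}\;\frac{[C-b;y]}{[C+b;y]}\;\frac{[C+b-a;x]}{[C-b+a;x]}=1. \tag{2.3}
$$

Up to Möbius transformations and rescaling of parameters, this is the equation named in Table 1 [2, 4].

### 2.2 The quantum equation

Fix $\hbar=2\varepsilon\in\mathbb C$ of infinite order modulo $\Lambda$. All division rings below contain $\mathbb C$ in their centre.

Let $c$ be a non-constant element of a division ring, and let $Z$ be its centraliser. Adjoin a central element $C$ with $c=\wp(C)$, by passing to $Z\otimes_{\mathbb C(c)}\mathcal M$. For $u\in Z$ algebraically independent of $c$, define the leg

$$
F_c(u;a)=[C+\varepsilon+a;u]\,[C+\varepsilon-a;u]^{-1}. \tag{2.4}
$$

It satisfies $F_c(u;-a)=F_c(u;a)^{-1}$. The **quantum quad equation** is

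$$
F_c(z;a)\,F_c(y;-b)\,F_c(x;b-a)=1. \tag{2.5}
$$

Here $c$ commutes with $x,y,z$, which need not commute with each other. For $\hbar=0$ and commuting variables, (2.5) is (2.3).

The three parameters in (2.5) add up to zero. The equation is unchanged by a cyclic permutation of the factors. It is also unchanged by reversing their order and negating all three parameters. Both rules will be used without comment.

The factors $\sigma^2$ in (2.5) combine into an elliptic function of $C$. Thus (2.5) is an equation in $Z\oplus Z\wp'(C)$. It amounts to two equations in $Z$ for one unknown, so it is overdetermined.

**Lemma 1.** *Let $2a,2b,2(a-b)\notin\Lambda$. If (2.5) holds, then each of $x,y,z$ is uniquely determined by $c$ and the other two, and lies in the division ring that they generate.*

*Proof.* Put $p_\pm=\wp(C+\varepsilon\pm a)$, so that $p_+\neq p_-$. Up to a factor depending only on $C$, the leg $F_c(z;a)$ equals $1+(p_--p_+)(z-p_-)^{-1}$. Hence (2.5) determines $z$. It expresses $(z-p_-)^{-1}$ as an element of the ring $R=Z_0\oplus Z_0\wp'(C)$, where $Z_0$ is generated by $x,y,c$. Since $R$ is finite-dimensional over $Z_0$, the inverse of this element is also in $R$. Thus $z\in R\cap Z=Z_0$. The other variables are treated by cyclic symmetry. ∎

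### 2.3 Solution by difference operators

Suppose that a division ring contains a copy $\mathcal M(X)$ of $\mathcal M$, and put $x=\wp(X)$. A non-zero element $U$ is a *shift operator* for $x$ if $Uf(X)=f(X+\hbar)U$ for all $f\in\mathcal M$. The equation

$$
U\,[X+a;y]=[X-a;y] \tag{2.6}
$$

is linear in $y$, with non-zero coefficient $U\sigma(X+a)^2-\sigma(X-a)^2$. Its solution is denoted by $y=Y_x(U;a)$. Equivalently, $U$ is the operator-valued leg

$$
L_x(y;a)=[X-a;y]\,[X+a;y]^{-1}.
$$

The commutation relation between $x$ and $y$ does not depend on the choice of $U$. Put $p_\pm=\wp(X\pm a)$, with $2a\notin\Lambda$. Then

$$
xy-yx=(y-p_+)\,\frac{\wp(X+\hbar)-\wp(X)}{p_+-p_-}\,(y-p_-). \tag{2.7}
$$

Indeed, $V=(y-p_-)(y-p_+)^{-1}=1+(p_+-p_-)(y-p_+)^{-1}$ is a shift operator. Multiplying $Vx=\wp(X+\hbar)V$ by $(y-p_+)(p_+-p_-)^{-1}$ on the left, and by $y-p_+$ on the right, gives (2.7). To first order in $\hbar$, (2.7) reads $xy-yx=-\hbar\,h(x,y;a)$, where

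$$
h(x,y;a)=\frac{(x-\wp(a))^2(y-p_+)(y-p_-)}{\wp'(a)} \tag{2.8}
$$

is the biquadratic polynomial attached to an edge of the classical equation.

For commuting variables, the three-leg equations centred at different vertices are equivalent [2, 11]. The following is an operator version of this fact.

**Theorem 1.** *Let $2a,2b,2(a-b)\notin\Lambda$, and let $U$ be a shift operator for $x$. Let $c$ commute with $U$ and $\mathcal M(X)$, and be transcendental over $\mathcal M(X)$. Then*

$$
y=Y_x(U;a),\qquad z=Y_x\bigl(F_x(c;a-b)\,U;\,b\bigr) \tag{2.9}
$$

*satisfy the quantum quad equation (2.5).*

The hypothesis (2.9) is the three-leg equation $L_x(z;b)L_x(y;a)^{-1}=F_x(c;a-b)$ centred at $x$.

*Proof.* By Appendix A, $C$ may be adjoined as a central element. Put $\gamma=a-b$ and $C'=C+\varepsilon$. For a function $g(X)$, which may also depend on $C$, define

$$
D[g]=Ug(X)-g(-X).
$$

This is non-zero if $g\neq0$. If $r(-X)=r(X)$ and $\lambda(X+\hbar)=\lambda(-X)$, then

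$$
D[g]\,r(X)=D[gr],\qquad D[\lambda g]=\lambda(-X)\,D[g]. \tag{2.10}
$$

For a central argument $P$, equation (2.1) gives

$$
\sigma(X+a\pm P)=\sigma(P)^2[X+a;y]-\sigma(X+a)^2[P;y].
$$

Together with (2.6), this yields

$$
D[\sigma(X+a\pm P)]=-D[\sigma(X+a)^2]\,[P;y]. \tag{2.11}
$$

The same calculation applies to $z$, with $U$ replaced by $F_x(c;\gamma)U$. Here $F_x(c;\gamma)=\sigma(X+\varepsilon+\gamma\pm C)/\sigma(X+\varepsilon-\gamma\pm C)$. Clearing this denominator on the left gives

$$
D[m\,\sigma(X+b\pm P)]=-D[m\,\sigma(X+b)^2]\,[P;z], \tag{2.12}
$$

where $m=\sigma(X-\varepsilon+\gamma\pm C)=\sigma(X+\gamma+C'-\hbar)\,\sigma(X+\gamma-C')$.

Take $P=C'+b$ and $P=C'-b$ in (2.11), and $P=C'+a$ and $P=C'-a$ in (2.12). This gives

$$
F_c(y;-b)=D[g_+]^{-1}D[g_-],\qquad F_c(z;-a)=D[mk_+]^{-1}D[mk_-],
$$

where

$$
\begin{aligned}
g_+&=\sigma(X+a+b+C')\,\sigma(X+\gamma-C'), & g_-&=\sigma(X+a+b-C')\,\sigma(X+\gamma+C'),\\
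k_+&=\sigma(X+a+b+C')\,\sigma(X-\gamma-C'), & k_-&=\sigma(X+a+b-C')\,\sigma(X-\gamma+C').
\end{aligned}
$$

Now set

$$
r=F_c(x;\gamma)=\frac{\sigma(X+\gamma+C')\,\sigma(X-\gamma-C')}{\sigma(X-\gamma+C')\,\sigma(X+\gamma-C')},\qquad
\lambda=\sigma(X+\gamma+C'-\hbar)\,\sigma(X-\gamma-C').
$$

These satisfy the conditions for (2.10). Cancelling factors shows that $mk_+=\lambda g_+$ and $mk_-r=\lambda g_-$. Therefore

$$
F_c(z;-a)\,F_c(x;\gamma)=D[\lambda g_+]^{-1}D[\lambda g_-]=D[g_+]^{-1}D[g_-]=F_c(y;-b),
$$

which is (2.5). ∎

### 2.4 Exchanging the ends of an edge

Let $\mathcal R=\mathcal M[T^{\pm1}]$ be the ring of difference operators, with $Tf(X)=f(X+\hbar)T$. Let $\mathcal F_n$ be the division ring of fractions of $\mathcal R^{\otimes n}$ (see Appendix A). The tensor factors are called *sites*.

**Lemma 2.** *Let $(X,T)$ and $(C,T')$ belong to two different sites, with $x=\wp(X)$ and $c=\wp(C)$. Then $F_x(c;\gamma)T$ and $F_c(x;\gamma)T'$ commute.*

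*Proof.* Put $\varphi(u)=\sigma(u+\gamma)/\sigma(u-\gamma)$, so that $\varphi(-u)=\varphi(u)^{-1}$. Then $F_x(c;\gamma)=\varphi(X+C+\varepsilon)\varphi(X-C+\varepsilon)$, and $F_c(x;\gamma)$ is obtained by exchanging $X$ and $C$. Both products of the two operators equal $\varphi(X+C+\varepsilon)\varphi(X+C+3\varepsilon)TT'$. ∎

The next result is essentially the Fourier transformation of [12]. A proof is included, using the standard argument that a joint eigenfunction defines an anti-isomorphism.

**Theorem 2.** *Let $K(t)\subset\mathcal F_1$ be the division ring generated by $x=\wp(X)$ and $y=Y_x(T;t)$. If $2t\notin\Lambda+\mathbb Z\hbar$, there is an isomorphism $K(t)\to K(-t)$ with*

$$
y\mapsto x,\qquad x\mapsto Y_x(T;-t).
$$

*Proof.* Put $p_\pm=\wp(X\pm t)$ and $V=\sigma(X-t)^{-2}T\sigma(X+t)^2$. Equation (2.6) becomes

$$
V(y-p_+)=y-p_-. \tag{2.13}
$$

Let $\mathcal S$ be the ring of Laurent polynomials in $V$ with elliptic coefficients, and let $\mathcal E$ be its division ring of fractions. Up to isomorphism, $\mathcal E$ is the same for every shift operator $V$. Hence (2.13) determines the pair $(x,y)$ up to isomorphism.

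(i) *A joint eigenfunction.* Take a second copy of these objects, marked by a tilde. Let $M$ be the one-dimensional vector space with basis $\Psi$ over the field of elliptic functions of $X$ and $\tilde X$. Let $V$ act on $M$ by shifting $X$ in the coefficient, with

$$
V\Psi=G\Psi,\qquad G=\frac{\tilde x-\wp(X-t)}{\tilde x-\wp(X+t+\hbar)}.
$$

Define the action of $\tilde V$ symmetrically. Up to a factor depending only on $X$, $G$ equals $F_x(\tilde x;-t-\varepsilon)$. So the two actions commute by Lemma 2.

(ii) *Non-zero elements of $\mathcal S$ act injectively.* Let $A=\sum_{k=0}^d a_k(X)V^k$ with $a_d\ne0$, and let $f\neq0$. Consider the distinct curves $\Delta_i:\tilde X=X+t+i\hbar$, for $i\in\mathbb Z$. By the assumption on $t$, the function $G$ has a simple pole on $\Delta_1$, and order zero on every other $\Delta_i$.

Put $\chi(i)=1$ for $i\le0$ and $\chi(i)=0$ for $i>0$, and set $o(i)=\operatorname{ord}_{\Delta_i}f-\chi(i)$. If $a_k\neq0$, the coefficient of $\Psi$ in $a_kV^k(f\Psi)$ has order $o(i-k)+\chi(i)$ on $\Delta_i$. Since $o(i)=-1$ for $i\ll0$ and $o(i)=0$ for $i\gg0$, there is a largest $i_0$ with $o(i_0)<0$. On $\Delta_{i_0+d}$ the term $k=d$ has strictly smaller order than all other terms. Thus $A(f\Psi)\ne0$.

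The same holds for $\tilde{\mathcal S}$. By Ore localisation, $M$ embeds in a module with commuting actions of $\mathcal E$ and $\tilde{\mathcal E}$.

(iii) *An anti-automorphism.* Consider the pairs $(e,\tilde e)\in\mathcal E\times\tilde{\mathcal E}$ with $e\Psi=\tilde e\Psi$. They form the graph of an anti-isomorphism between division subrings, because the two actions commute and $\Psi\ne0$.

The definition of $G$ gives $V(\tilde x-p_+)\Psi=(\tilde x-p_-)\Psi$. Subtracting (2.13) gives $(V-1)(\tilde x-y)\Psi=0$, so $y\Psi=\tilde x\Psi$. By symmetry $x\Psi=\tilde y\Psi$. Thus $K(t)$ has an anti-automorphism that exchanges $x$ and $y$.

(iv) *Transposition.* Let $*$ be the anti-automorphism of $\mathcal E$ that fixes functions and inverts $V$. Applying it to (2.13) gives $V=1+(y^*-p_-)^{-1}\delta$, where $\delta=p_--p_+$. Hence

$$
\delta V\delta^{-1}(y^*-p_-)=y^*-p_+ .
$$

This is (2.13) for the parameter $-t$ and the shift operator $\delta V\delta^{-1}$. Composing the anti-automorphism in (iii) with $*$ gives the required isomorphism. ∎

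## 3 Evolution of paths

### 3.1 Initial conditions

Consider a path with $N=2n-1$ edges, carrying parameters $\alpha_1,\dots,\alpha_N$. A path with an even number of edges is treated by appending one more. Assume that

$$
2\alpha_i\notin\Lambda,\qquad\text{and}\qquad \alpha_i=\alpha_j\ \text{ or }\ 2(\alpha_i-\alpha_j)\notin\Lambda+\mathbb Z\hbar\quad\text{for all }i,j. \tag{3.1}
$$

Denote the generators of the sites of $\mathcal F_n$ by $(X_j,T_j)$, $j=0,\dots,n-1$. Assign to the vertices of the path the operators

$$
\xi_{2j}=\wp(X_j),\qquad \xi_{2j+1}=Y_{\xi_{2j}}(U_j;\alpha_{2j+1}), \tag{3.2}
$$

where

$$
U_0=T_0,\qquad U_j=F_{\xi_{2j}}(\xi_{2j-1};-\alpha_{2j})\,T_j\quad(j\ge1). \tag{3.3}
$$

The recursion is well defined because $\xi_{2j-1}$ involves only the sites before $j$.

The even variables commute with each other, and so do the odd variables. An odd variable commutes with all later even variables. Each pair $(\xi_{2j},\xi_{2j+1})$ satisfies (2.7). As for the quantum Hirota equation [7], distant variables of opposite parity need not commute.

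If $\hbar=0$ and the $T_j$ are commuting indeterminates, then (3.2) and (3.3) can be solved for $T_j$ in terms of $X_j$ and $\xi_{2j\pm1}$. Hence $\xi_0,\dots,\xi_N$ are algebraically independent, and they are generic initial data for the classical equation. Differentiating this solution gives

$$
\sum_j dX_j\wedge d\log T_j=\sum_{k=1}^N\frac{d\xi_{k-1}\wedge d\xi_k}{h(\xi_{k-1},\xi_k;\alpha_k)},
$$

which is the invariant two-form of the classical equation [2]. Thus (3.2) is the canonical quantization of this form.

A sequence of $N+1$ elements of a division ring is called a *standard path* with parameters $(\alpha_1,\dots,\alpha_N)$ if the division ring it generates embeds in $\mathcal F_n$, with the sequence sent to (3.2). This condition specifies all of its commutation relations.

### 3.2 Flips

For $1\le k\le N-1$, put $p=\alpha_k$ and $q=\alpha_{k+1}$. The *flip* $s_k$ moves the path across one quadrilateral. It exchanges $p$ and $q$, and replaces $\xi_k$ by the solution $\tilde\xi_k$ of

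$$
F_c(\tilde\xi_k;p)\,F_c(\xi_k;-q)\,F_c(\xi_{k-1};q-p)=1,\qquad c=\xi_{k+1},\qquad k\text{ odd}, \tag{3.4}
$$

$$
F_c(\xi_{k+1};q-p)\,F_c(\tilde\xi_k;-q)\,F_c(\xi_k;p)=1,\qquad c=\xi_{k-1},\qquad k\text{ even}. \tag{3.5}
$$

Both are instances of (2.5). Both are invariant under the simultaneous exchange $\xi_k\leftrightarrow\tilde\xi_k$, $p\leftrightarrow q$. If $p=q$, the flip is the identity.

**Theorem 3.** *For a standard path, each flip has a unique solution. The new path is standard for the exchanged parameters, and generates the same division ring.*

*Proof.* Assume $p\neq q$, and identify the path with (3.2). By Lemma 1, it suffices to find a solution and show that the new path is standard.

*Odd flips.* Let $k=2j+1$, $x=\xi_{k-1}$ and $c=\xi_{k+1}$. By Theorem 1, equation (3.4) is solved by

$$
\tilde\xi_k=Y_x\bigl(F_x(c;p-q)\,U_j;\,q\bigr). \tag{3.6}
$$

By Lemma 2, there is an automorphism of $\mathcal F_n$ given by

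$$
T_j\mapsto\tilde T_j=F_x(c;p-q)\,T_j,\qquad T_{j+1}\mapsto\tilde T_{j+1}=F_c(x;p-q)\,T_{j+1}, \tag{3.7}
$$

which fixes all functions and all other $T_l$.

Form the operators (3.2) with the exchanged parameters and with $\tilde T_j,\tilde T_{j+1}$. The even variables and the variables before $\xi_k$ are unchanged, and the $k$-th variable is (3.6). The next odd variable is built from the shift operator

$$
F_c(\tilde\xi_k;-p)\,\tilde T_{j+1}=F_c(\tilde\xi_k;-p)\,F_c(x;p-q)\,T_{j+1}=F_c(\xi_k;-q)\,T_{j+1}=U_{j+1},
$$

where the middle equality is (3.4). So this variable and all later ones are unchanged, and the new path is standard.

*Even flips.* Let $k=2j$, $x=\xi_k$ and $c=\xi_{k-1}$. Apply Theorem 1 with $U=T_j$, $a=q-p$ and $b=q$. It shows that (3.5) is solved by

$$
\tilde\xi_k=Y_x(T_j;\,q-p). \tag{3.8}
$$

Let $K=K(q-p)$ be the division ring generated by $\xi_k$ and $\tilde\xi_k$. Let $\mathcal G\subset\mathcal F_n$ be generated by $K$ and the sites other than $j$. Lemma 1 gives $\xi_{k+1}\in\mathcal G$. The later variables involve site $j$ only through $\xi_{k+1}$, so the whole path lies in $\mathcal G$.

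By Theorem 2 and Appendix A, there is an embedding $\phi:\mathcal G\to\mathcal F_n$ that fixes the other sites and satisfies

$$
\phi(\tilde\xi_k)=\wp(X_j),\qquad \phi(\xi_k)=Y_{\wp(X_j)}(T_j;\,p-q).
$$

Let $w$ be the $(k+1)$-th operator in (3.2) for the exchanged parameters. By (3.8) for those parameters, $w$ satisfies (3.5) together with $\phi(\xi_k)$, $\phi(\tilde\xi_k)$ and $c$. So does $\phi(\xi_{k+1})$, because $\phi$ fixes $c$. Lemma 1 gives $\phi(\xi_{k+1})=w$. The recursion (3.3) then shows that $\phi$ sends the entire new path to its standard form. ∎

Formally, (3.7) is conjugation by a Boltzmann weight of [5], and the even flip is conjugation by an integral operator of [8]. Theorem 3 shows that both act on the fields by a quad equation.

## 4 Consistency on hexagons and permutahedra

### 4.1 Consistency around a hexagon

Consider four consecutive variables $\xi_{k-1},\dots,\xi_{k+2}$ of a standard path. Rename them $x,x_1,x_{12},x_{123}$, and rename the three parameters between them $\alpha_1,\alpha_2,\alpha_3$. They form a path along the edges of a cube.

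The flip $s_k$ produces $x_2$, and the flip $s_{k+1}$ produces $x_{13}$. Then $x_2,x_{12},x_1,x_{13}$ are four consecutive vertices of the hexagon that separates $x$ from $x_{123}$. The other four faces of the cube give four equations for the last two vertices of the hexagon. These can be solved along two routes:

$$
\begin{aligned}
s_k,\ s_{k+1},\ s_k&:\quad x_1\to x_2,\quad x_{12}\to x_{23},\quad x_2\to x_3,\\
s_{k+1},\ s_k,\ s_{k+1}&:\quad x_{12}\to x_{13},\quad x_1\to x_3',\quad x_{13}\to x_{23}'.
\end{aligned}
$$

**Theorem 4 (Consistency around a hexagon).** *For every standard path, $x_3=x_3'$ and $x_{23}=x_{23}'$. That is, $s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1}$.*

*Proof.* If two of the three parameters are equal, the claim follows from $s_l^2=1$ and the triviality of the flip for equal parameters. Assume that they are distinct, and write $\alpha_{ij}=\alpha_i-\alpha_j$. There are two arrangements of equations on the cube, according to the parity of $k$.

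*Case 1: $k$ is odd.* Here $x$ and $x_{12}$ are even variables. Let $T$ be the generator of the site of $x_{12}$, and write $x_1=Y_x(U;\alpha_1)$ as in (3.2).

(i) By (3.7) and (3.8),

$$
x_{13}=Y_{x_{12}}(T;\alpha_{32}),\qquad x_{23}=Y_{x_{12}}\bigl(F_{x_{12}}(x;\alpha_{12})\,T;\,\alpha_{31}\bigr). \tag{4.1}
$$

The leg $F_{x_{12}}(x;\alpha_{12})$ also occurs in (3.4). Eliminating it gives a four-leg equation that involves only vertices of the hexagon:

$$
L_{x_{12}}(x_{23};\alpha_{31})\,L_{x_{12}}(x_{13};\alpha_{32})^{-1}=F_{x_{12}}(x_2;\alpha_1)\,F_{x_{12}}(x_1;\alpha_2)^{-1}.
$$

This is an operator form of one of the hex equations of [11]. Theorem 1 applies to (4.1), with $x$ as the commuting vertex, and gives

$$
F_x(x_{23};\alpha_{32})\,F_x(x_{13};\alpha_{13})\,F_x(x_{12};\alpha_{21})=1. \tag{4.2}
$$

(ii) The path $(x,x_1,x_{13},x_{123})$ is also standard, by Theorem 3. Applying (4.2) to it exchanges the indices $2$ and $3$:

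$$
F_x(x_{23}';\alpha_{23})\,F_x(x_{12};\alpha_{12})\,F_x(x_{13};\alpha_{31})=1.
$$

After reversal and a cyclic permutation, this is (4.2) with $x_{23}'$ in place of $x_{23}$. Lemma 1 gives $x_{23}'=x_{23}$.

(iii) The operator $x_{13}$ belongs to the site of $x_{12}$, so it commutes with $U$ and with the functions of $X$. The same is true of $x_{23}$ and $F_x(x_{12};\alpha_{12})U$, after the automorphism (3.7). Theorem 1 and Lemma 1 therefore give

$$
x_3'=Y_x\bigl(F_x(x_{13};\alpha_{13})\,U;\,\alpha_3\bigr),\qquad
x_3=Y_x\bigl(F_x(x_{23};\alpha_{23})\,F_x(x_{12};\alpha_{12})\,U;\,\alpha_3\bigr).
$$

The two shift operators agree by (4.2). Hence $x_3=x_3'$.

*Case 2: $k$ is even.* Here $x_1$ and $c=x_{123}$ are even variables. Since all the paths are standard, $c$ commutes with every variable on both routes. Let $T$ be the generator of the site of $x_1$.

(i) By (3.7) and (3.8),

$$
x_2=Y_{x_1}(T;\alpha_{21}),\qquad x_3'=Y_{x_1}\bigl(F_{x_1}(c;\alpha_{23})\,T;\,\alpha_{31}\bigr).
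$$

Theorem 1 gives

$$
F_c(x_3';\alpha_{21})\,F_c(x_2;\alpha_{13})\,F_c(x_1;\alpha_{32})=1. \tag{4.3}
$$

(ii) Applying (4.3) to the standard path $(x,x_2,x_{12},x_{123})$ exchanges the indices $1$ and $2$:

$$
F_c(x_3;\alpha_{12})\,F_c(x_1;\alpha_{23})\,F_c(x_2;\alpha_{31})=1. \tag{4.4}
$$

This is (4.3) with $x_3$ in place of $x_3'$. Lemma 1 gives $x_3=x_3'$.

(iii) The three faces that contain $c$ carry the equations (3.4):

$$
\begin{aligned}
F_c(x_{12};-\alpha_3)&=F_c(x_{23};-\alpha_1)\,F_c(x_2;\alpha_{13}),\\
F_c(x_{12};-\alpha_3)&=F_c(x_{13};-\alpha_2)\,F_c(x_1;\alpha_{23}),\\
F_c(x_{13};-\alpha_2)&=F_c(x_{23}';-\alpha_1)\,F_c(x_3;\alpha_{12}).
\end{aligned}
$$

The legs on the shared edges match and can be eliminated, which leaves

$$
F_c(x_{23};-\alpha_1)\,F_c(x_2;\alpha_{13})=F_c(x_{23}';-\alpha_1)\,F_c(x_3;\alpha_{12})\,F_c(x_1;\alpha_{23}).
$$

By (4.4), $F_c(x_{23};-\alpha_1)=F_c(x_{23}';-\alpha_1)$. A leg determines its variable, as in the proof of Lemma 1. Hence $x_{23}=x_{23}'$. ∎

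### 4.2 Consistency on permutahedra

The vertices of the $N$-dimensional cube are the subsets $I\subset\{1,\dots,N\}$. Its monotone paths from the empty set to the full set are the vertices of a permutahedron, whose edges are flips. Every two-dimensional face of this polytope is a quadrilateral or a hexagon. Write $Ii$ for $I\cup\{i\}$.

**Theorem 5.** *Take any row of Table 1. Let $\hbar$ have infinite order modulo $\Lambda$, and let the parameters satisfy (3.1). Let $\mathcal K$ be the division ring generated by the operators (3.2). There is a unique family of elements $x_I\in\mathcal K$ such that $x_{\{1,\dots,k\}}=\xi_k$ and, for all distinct $i,j\notin I$,*

$$
F_c(x_{Ij};\alpha_i)\,F_c(x_{Ii};-\alpha_j)\,F_c(x_I;\alpha_j-\alpha_i)=1,\qquad c=x_{Iij},\qquad |I|\text{ even},
$$

$$
F_c(x_{Iij};\alpha_j-\alpha_i)\,F_c(x_{Ij};-\alpha_j)\,F_c(x_{Ii};\alpha_i)=1,\qquad c=x_I,\qquad |I|\text{ odd}.
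$$

*Along every monotone path, the variables generate $\mathcal K$ and form a standard path with correspondingly permuted parameters.*

*Proof.* By Theorem 3, the flips act on standard paths that generate $\mathcal K$. They are involutions, by the symmetry of (3.4) and (3.5). Flips $s_k$ and $s_l$ with $|k-l|\ge2$ commute, since neither changes a variable or parameter used by the other. This gives consistency on the quadrilateral faces of the permutahedron, and Theorem 4 gives it on the hexagonal faces.

These are the defining relations of the symmetric group $S_N$. So each ordering of $\{1,\dots,N\}$ is assigned a well-defined standard path.

For $|I|=k$, define $x_I$ to be the $k$-th variable on the path of any ordering that begins with the elements of $I$. Two such orderings are connected by flips $s_l$ with $l\neq k$, which leave this variable unchanged. Thus $x_I$ is well defined.

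Every face of the cube corresponds to a flip, so the stated equations hold. Uniqueness follows from the uniqueness of each flip. ∎

Equal parameters are allowed in (3.1). If $\alpha_i=\alpha_j$, then $x_{Ii}=x_{Ij}$, so $x_I$ depends only on how many times each value of the parameter occurs in $I$. Giving the parameters $d$ distinct values therefore yields a solution on an arbitrary box in $\mathbb Z^d$.

For $d=2$, this solves the quantum initial value problem on any finite staircase of the square lattice. The lattice parameters may be constant, or may vary along the two axes subject to (3.1).

## 5 Summary

The equations $Q4$, $Q3_{(1)}$ and $Q2$ have been quantized by the single equation (2.5). Its variables are rational expressions in difference operators, and the relation (2.7) deforms the biquadratic Poisson bracket on an edge. The evolution preserves all commutation relations, and it is multidimensionally consistent.

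The following questions are not treated here.

- *Periodic staircases.* The odd variables in (3.2) depend on all earlier sites, so a periodic version requires a separate treatment of the monodromy.
- *Torsion values of $\hbar$.* The pole argument for Theorem 2 needs $\hbar$ of infinite order. At torsion points one expects finite-dimensional representations.
- *Unitarity.* No domains or adjoints have been assigned to the operators. The positive weights of [5] suggest a Hilbert space on which the flips are unitary.

## Appendix A: Division rings of difference operators

The following consequences of Ore's theory [10] are used in the text.

**Tensor products.** Let $K$ be a division algebra over $\mathbb C$, and let $B$ be a finitely generated commutative domain over $\mathbb C$. Then $K\otimes B$ is noetherian. It is a domain, because $B$ embeds in the ring of formal power series at a smooth point. Hence it is an Ore domain.

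Directed unions and skew Laurent extensions of Ore domains are Ore domains. It follows that $K\otimes\mathcal M^{\otimes m}$ and $K\otimes\mathcal R^{\otimes m}$ have unique division rings of fractions. Every embedding $K\to K'$ extends to these rings. This defines $\mathcal F_n$, and gives the extension $\phi$ in the proof of Theorem 3.

Moreover, $\mathcal F_1\otimes\mathcal F_{n-1}$ embeds in $\mathcal F_n$. So a non-constant element built from the other sites is transcendental over a given site.

**Shift operators.** Let $U$ and $c$ be as in Theorem 1. The powers of $U$ are linearly independent over the field $\mathcal M(X)(c)$. Otherwise, comparing the left and right products of a shortest relation with $X$ would give a shorter relation.

Thus $\mathcal M(X)$, $U$ and $c$ generate the division ring of fractions of $\mathcal F_1\otimes\mathbb C(c)$. This embeds in the division ring of fractions of $\mathcal F_1\otimes\mathcal M$, where $c=\wp(C)$ and $C$ is central. The proof of Theorem 1 takes place in that ring.
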